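\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\bbk}{\Bbbk}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vlb}{\mathbb V_\lambda}
\newcommand{\clg}{\mathcal C_\lambda(\g)}
\newcommand{\cR}{\mathcal R}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Self-adjointness and the Gorenstein property]
{Weight multiplicity free representations, self-adjointness,
and the Gorenstein property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero,
with a fixed connected semisimple group $G$ and $\g=\operatorname{Lie}G$.

To the simple $G$-module $\vlb$ of highest weight $\lambda$,
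A.A.~Kirillov \cite{Ki} attached the algebra
\[
  \clg=(\End\vlb\otimes\bbk[\g])^G ,
\]
known as a classical family algebra or a \emph{$\g$-endomorphism algebra}.
He showed that it is commutative exactly when $\vlb$ is \emph{weight
multiplicity free} ({\sf wmf}), meaning that its weight spaces are lines.
The main theorem of D.~Panyushev's paper \cite[Theorem~5.4]{Pa} asserts that
$\clg$ is then Gorenstein. It also describes the finite-dimensional quotient
$\cR=(\End\vlb)^A$, where $A$ is the identity component of the centraliser of
a regular nilpotent element. Namely, $\cR$ is Gorenstein, a lowest weight
vector freely generates $\vlb$ over $\cR$, and the Poincar\'e polynomial of
$\cR$ is the Dynkin polynomial of $\vlb$. We give a short proof of all these
assertions.

The difficult point is that the lowest weight vector is cyclic.
If $\lambda$ lies in the root lattice, this follows quickly from B.~Kostant's
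formula $\dim\vlb^A=\dim\vlb^T$, where $T$ is a maximal torus; see the argument
of Kostant in \cite[Prop.~1.4.2]{Gi}. The formula fails for all other
$\lambda$, and the known general proofs rest on further theory.
Panyushev invokes a theorem from W.~Graham's study of the universal cover of
the regular nilpotent orbit \cite[1.6]{Gr}. V.~Ginzburg
\cite[Cor.~1.4.1]{Gi} uses the geometric Satake equivalence. One can also
specialise the results on big algebras announced by T.~Hausel
\cite[Theorem~2.1]{Ha}, which are deduced from the work of Feigin, Frenkel,
and Rybnikov on opers \cite{FFR}.

Our argument is this. An element of $\clg$ is an equivariant map
$\g\to\End\vlb$. In the {\sf wmf} case its values on a Cartan subalgebra are
diagonal matrices, and so the map commutes with transposition. A regular
nilpotent element is conjugate to its transpose. Therefore a single
non-degenerate form makes \emph{every} element of $\cR$ self-adjoint.
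For the operators of rank one in $\cR$, self-adjointness gives cyclicity at
once, and the same form then shows that $\cR$ is Gorenstein.
In this way Graham's theorem, the computation of $\dim\cR$, and the analysis
of the socle all drop out of the proof in \cite{Pa}. The only input beyond
basic structure theory and commutative algebra is Kostant's classical
description of the nilpotent cone, which is also the starting point of
\cite{Pa}.

Two of the ideas have precedents outside this subject. K.~Lu
\cite[Lemmas~2.6 and 2.7]{Lu} proved that Gaudin algebras are self-adjoint
for the Shapovalov form, and combined this with a previously known cyclicity
theorem to show that they are Frobenius algebras. Our passage from cyclicity
to the Gorenstein property is the same as his; the difference is that here
self-adjointness also proves cyclicity. For a single matrix, a link between
symmetry and cyclicity goes back to O.~Taussky and H.~Zassenhaus \cite{TZ}:
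a matrix has a cyclic vector if and only if all matrices conjugating it to
its transpose are symmetric.

Section~1 fixes notation and recalls the classical background. The bilinear
form is constructed in Section~2, and the theorem is proved in Section~3.

\section{Generalities on $\g$-endomorphism algebras}

\noindent
Choose a Borel subgroup $B$ and a maximal torus $T\subset B$, with Lie algebra
$\te$. Write $V=\vlb$, and let $v_+$ and $v_-$ be a highest and a lowest
weight vector of $V$. We view $\clg$ as the algebra of polynomial maps
$\vp\colon\g\to\End V$ such that
\[
  \vp(g{\cdot}x)=g\,\vp(x)\,g^{-1}\qquad(g\in G,\ x\in\g),
\]
with pointwise multiplication. It is graded by degree, it contains
$J=\bbk[\g]^G$ as a central subalgebra, and $\clg_0=\bbk$ by Schur's lemma.
Let $f_1,\dots,f_l$ be algebraically independent homogeneous generators
of $J$.

Let $e$ be a sum of nonzero root vectors, one for each simple root, and let
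$A$ be the identity component of its centraliser $G_e$. We use the following
theorem of Kostant; textbook treatments include \cite[3.2 and 6.7]{CG}.

\begin{thm}[\cite{Ko1,Ko2}]\label{kostant}
\leavevmode
\begin{itemize}
\item[\sf(i)] The regular nilpotent elements of $\g$ form the single orbit
$G{\cdot}e$. The group $A$ is commutative, unipotent, and contained in $B$,
and $G_e=Z(G)\times A$.
\item[\sf(ii)] The sequence $f_1,\dots,f_l$ is regular in $\bbk[\g]$, and
restriction identifies $\bbk[\g]/(f_1,\dots,f_l)$ with the algebra of regular
functions on $G{\cdot}e\simeq G/G_e$.
\end{itemize}
\end{thm}

Let $\cR=(\End V)^A$ be the algebra of operators on $V$ that commute with $A$.
The next statement is standard and holds for every $\lambda$.

\begin{cor}\label{eval}
The sequence $f_1,\dots,f_l$ is regular in $\clg$, and $\vp\mapsto\vp(e)$
induces an isomorphism of algebras $\clg/(f_1,\dots,f_l)\simeq\cR$.
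\end{cor}

\begin{proof}
Apply the exact functor $M\mapsto(\End V\otimes M)^G$ to
Theorem~\ref{kostant}(ii). The sequence stays regular, and the quotient
becomes the algebra of equivariant maps $G/G_e\to\End V$. Evaluation at the
base point identifies this with $(\End V)^{G_e}$, which equals $\cR$ because
$Z(G)$ acts on $V$ by scalars.
\end{proof}

In particular, $\clg$ is a finite $J$-module, by the graded Nakayama lemma.

Let $\tilde h\in\te$ be the element on which all simple roots take the
value $1$, so that $[\tilde h,e]=e$. Define $c$ by $\tilde hv_-=cv_-$, and put
\[
  V_n=\{v\in V\mid \tilde hv=(c+n)v\},\qquad
  \cR_n=\{r\in\cR\mid[\tilde h,r]=nr\}.
\]
Thus $V_n$ is the sum of the weight spaces whose weights exceed the lowest
one by a sum of $n$ simple roots, and $V=\bigoplus_{n\ge0}V_n$.
If $\vp\in\clg$ is homogeneous of degree $n$, then equivariance and Euler's
formula give $[\tilde h,\vp(e)]=d\vp_e(e)=n\vp(e)$. Hence
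$\cR=\bigoplus_{n\ge0}\cR_n$, and this is the grading inherited from $\clg$.
The \emph{Dynkin polynomial} of $V$ and the \emph{jump polynomial} of
$\End V$ are, respectively,
\[
  \mathcal D_\lambda(q)=\sum_n(\dim V_n)\,q^n
  \qquad\text{and}\qquad
  \mathcal F_\lambda(q)=\sum_n(\dim\cR_n)\,q^n .
\]

\section{A bilinear form on weight multiplicity free modules}

\noindent
Let $\theta$ be a Chevalley involution of $G$, so that $\theta(t)=t^{-1}$ for
$t\in T$ (see \cite[II.1.16]{Ja}). We also write $\theta$ for its
differential. Twisting by $\theta$ changes the signs of all weights, and so
turns $V$ into a module isomorphic to $V^*$. In other words, $V$ carries a
non-degenerate bilinear form, the usual contravariant form, such that
\[
  \langle gu,\theta(g)w\rangle=\langle u,w\rangle
  \qquad(g\in G,\ u,w\in V).
\]
Taking $g\in T$ shows that distinct weight spaces are orthogonal.

\begin{prop}\label{form}
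If $V$ is {\sf wmf}, then $\clg$ is commutative, and there is a
non-degenerate bilinear form $\beta$ on $V$ such that
\[
  \beta(ru,w)=\beta(u,rw)\qquad\text{for all } r\in\cR,\ u,w\in V .
\]
\end{prop}

\begin{proof}
Let $\vp\in\clg$. For $x\in\te$, the operator $\vp(x)$ commutes with $T$.
Since the weight spaces are lines, it acts on each of them by a scalar.
So every commutator in $\clg$ vanishes on $\te$, hence on the dense set
$G{\cdot}\te$, hence everywhere. This is Kirillov's commutativity statement.

Next, consider the condition
\begin{equation}\label{transp}
  \langle\vp(x)u,w\rangle=\langle u,\vp(-\theta x)w\rangle
  \qquad\text{for all }u,w\in V .
\end{equation}
It holds for $x\in\te$, because then $-\theta x=x$ and $\vp(x)$ acts by
scalars on the mutually orthogonal weight spaces. Neither side changes when
$(x,u,w)$ is replaced by $(g{\cdot}x,\,gu,\,\theta(g)w)$. So \eqref{transp}
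holds on $G{\cdot}\te$, and by density on all of $\g$.

The element $-\theta e$ is regular nilpotent, so $-\theta e=g_0{\cdot}e$ for
some $g_0\in G$. Put $\beta(u,w)=\langle u,g_0w\rangle$. By
Corollary~\ref{eval}, any $r\in\cR$ equals $\vp(e)$ for some $\vp\in\clg$.
Then $\vp(-\theta e)=g_0rg_0^{-1}$, and \eqref{transp} with $x=e$ gives
\[
  \beta(ru,w)=\langle ru,g_0w\rangle=\langle u,g_0rw\rangle=\beta(u,rw).
  \qedhere
\]
\end{proof}

\noindent
{\bf Example.} For $G=SL_n$ and $V=\bbk^n$, take $-\theta x$ to be the
transpose of $x$ and $e$ to be the nilpotent Jordan block. Then $\cR$ consists
of the upper triangular Toeplitz matrices. The proposition reflects their
symmetry about the antidiagonal.

\section{The Gorenstein property and Dynkin polynomials}

\noindent
We need two basic facts from commutative algebra; see \cite[Chapter~3]{BH}.
\begin{itemize}
\item[(G1)] A finite-dimensional commutative $\bbk$-algebra is Gorenstein if
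it has a linear form $\ell$ for which the pairing $(r,s)\mapsto\ell(rs)$ is
non-degenerate.
\item[(G2)] Let $C=\bigoplus_{n\ge0}C_n$ be a finitely generated commutative
graded algebra with $C_0=\bbk$. If the quotient of $C$ by a regular sequence
of homogeneous elements of positive degree is Gorenstein, then so is $C$.
\end{itemize}

\begin{prop}\label{cyclic}
If $V$ is {\sf wmf}, then the orbit $Av_-$ spans $V$.
\end{prop}

\begin{proof}
Being a unipotent subgroup of $B$, the group $A$ fixes highest weight vectors.
So for any $A$-fixed $\xi\in V^*$, the operator $w\mapsto\xi(w)v_+$ belongs to
$\cR$. By Proposition~\ref{form}, applied with $u=v_-$,
\begin{equation}\label{rankone}
  \xi(v_-)\,\beta(v_+,w)=\xi(w)\,\beta(v_-,v_+)\qquad\text{for all }w\in V.
\end{equation}
First let $\xi$ be a highest weight vector of $V^*$. Then $\xi(v_-)\ne0$, so
the left-hand side is nonzero for some $w$. Hence $\beta(v_-,v_+)\ne0$.
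Now \eqref{rankone} shows that any $A$-fixed $\xi$ with $\xi(v_-)=0$ is zero.
The annihilator of $Av_-$ in $V^*$ is therefore an $A$-module with no nonzero
fixed vector. As $A$ is unipotent, this module is zero.
\end{proof}

The closing fixed-vector step is the one used in \cite[Prop.~5.1]{Pa}, where
Graham's theorem plays the part of \eqref{rankone}. We can now prove
Panyushev's theorem.

\begin{thm}\label{main}
Suppose that $V=\vlb$ is {\sf wmf}. Then
\begin{itemize}
\item[\sf(i)] the map $\cR=(\End V)^A\to V$, $r\mapsto rv_-$, is a bijection;
\item[\sf(ii)] the algebra $\cR$ is Artinian and Gorenstein;
\item[\sf(iii)] $\mathcal D_\lambda(q)=\mathcal F_\lambda(q)$;
\item[\sf(iv)] the algebra $\clg$ is Gorenstein.
\end{itemize}
\end{thm}

\begin{proof}
(i) If $r\in\cR$ kills $v_-$, then it kills $Av_-$, and so $r=0$ by
Proposition~\ref{cyclic}. Since $A$ is commutative, it acts on $V$ by elements
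of $\cR$. Thus the subspace $\cR v_-$ contains $Av_-$, and equals $V$.

(ii) The algebra $\cR$ is finite-dimensional, and it is commutative as a
quotient of $\clg$. Put $\ell(r)=\beta(v_-,rv_-)$. Then
$\ell(rs)=\beta(rv_-,sv_-)$, and this pairing is non-degenerate by (i).
Apply (G1).

(iii) The bijection in (i) maps $\cR_n$ into $V_n$ for every $n$, and hence
onto $V_n$.

(iv) This follows from (ii), Corollary~\ref{eval}, and (G2).
\end{proof}

\noindent
{\bf Remarks.} 1. By (iii) and Corollary~\ref{eval}, the Poincar\'e series of
$\clg$ in the {\sf wmf} case is
$\mathcal D_\lambda(q)/\prod_{i=1}^l(1-q^{\deg f_i})$.

2. In \cite{Pa}, the jump polynomial is also written by means of R.K.~Gupta's
formula \cite[Cor.~2.4]{Gu}, which is valid for every $\lambda$:
\[
  \mathcal F_\lambda(q)=\sum_{\nu\text{ dominant}}
  m_\lambda^\nu(q)^2\,\frac{t_0(q)}{t_\nu(q)} .
\]
Here $m_\lambda^\nu(q)$ is Lusztig's $q$-analogue of weight multiplicity, and
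$t_\nu(q)$ is the length generating function of the stabiliser of $\nu$ in the
Weyl group. So (iii) holds with this expression as well.

3. Equation \eqref{rankone} shows that $(V^*)^A$ is the line spanned by
$\beta(v_+,\cdot\,)$. This proves the case of Graham's theorem quoted in
\cite{Pa}. Likewise, Proposition~\ref{cyclic} says that
$V=U(\operatorname{Lie}A)\,v_-$, which is the `if' part of
\cite[Cor.~1.4.1]{Gi}.

\end{document}
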